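\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\MM}{\mathbb M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Fock}{\mathcal F}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\tr}{\operatorname{Trace}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Suz}{\operatorname{Suz}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\PSL}{\operatorname{PSL}}

\title{Power operations and counterexamples to Moonshine for integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

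\begin{document}

\begin{abstract}
Carnahan and Urano conjectured that every character of the integral representation ring of a subgroup of the Monster turns the Moonshine module into a Hauptmodul. We disprove this conjecture. We evaluate power operations at characters which count fixed points and obtain a product over orbits, as one does for the stringy power operations in Tate $K$-theory. For a subgroup $\ZZ/3\times\ZZ/3$, the result is an explicit modular function with integral coefficients which is not a Hauptmodul for any Fuchsian group. For a Klein four-group, we find a one-parameter family of counterexamples, which works for every invariant integral form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over the last thirty years, Monstrous Moonshine has been extended from complex to integral representations. Its starting point is Borcherds' theorem \cite{B92} that, for each element $g$ of the Monster $\MM$, the graded trace
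\begin{equation}\label{MT-Eqn}
  \sum_{n\geq0}\tr(g\mid V^\natural_n)\,q^{n-1},\qquad q=e^{2\pi i\tau},
\end{equation}
on the Moonshine module of \cite{FLM} is a Hauptmodul. Ryba \cite{Ryba} proposed a version in characteristic $p$. Borcherds and Ryba \cite{BR}, \cite{B98} realized it on the Tate cohomology of elements of order $p$, under an assumption about integral forms. In \cite{Car19}, Carnahan removed this assumption by constructing a self-dual integral form
$$V=\bigoplus_{n\geq0}V_n$$
of $V^\natural$ with Monster symmetry, and in \cite{CarZ} he asked for a statement unifying the various kinds of Moonshine over $\ZZ$.

Traces, and Brauer characters of Tate cohomology, are additive under direct sums and multiplicative under tensor products. In \cite{CU}, Carnahan and Urano proposed that nothing else about them matters.

\begin{Def}
Let $G$ be a finite group. We write $a(G)$ for the Grothendieck ring of $\ZZ G$-lattices under direct sum and tensor product. A \emph{character} of $a(G)$ is a ring homomorphism $\phi\colon a(G)\to\CC$. If $G\leq\MM$, we set
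$$T_\phi(\tau):=\sum_{n\geq0}\phi(V_n)\,q^{n-1}=q^{-1}+O(q).$$
\end{Def}

\begin{Conj}[Carnahan and Urano]\label{CU-Conj}
For every subgroup $G$ of $\MM$ and every character $\phi$ of $a(G)$, the series $T_\phi$ is a Hauptmodul of finite level.
\end{Conj}

The conjecture of \cite{CU} allows more general coefficient rings; we only need the case of $\ZZ$ stated here. Carnahan and Urano prove it for the cyclic groups generated by elements of class 4A. They reduce the general case to a genus zero problem for ``quasi-replicable'' functions. The present paper shows that Conjecture \ref{CU-Conj} is false.

To explain our approach, we recall Ganter's stringy power operations \cite{Ganter}. A loop in a symmetric power, twisted by a permutation, is a family of long loops, one for each cycle. As a consequence, the value of the $n^{th}$ power operation at a commuting pair in $\Sigma_n$ is a product over the orbits of the pair. An orbit of length $ad$ acts on $q$-expansions by a substitution
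\begin{equation}\label{Hecke-Eqn}
  \tau\longmapsto\frac{a\tau+b}{d}.
\end{equation}
Summing over the transitive pairs gives the Hecke operators, and in this way replicability becomes an identity between power operations.

We carry this decomposition over to integral representation rings. Away from the prime two, the Fock space of the Leech lattice is the $24^{th}$ power operation applied to a Fock space of rank one. We evaluate it at a character which counts the fixed points of a $p$-group $Q$. The answer is again a product over orbits, but now an orbit $O$ always acts by
\begin{equation}\label{long-Eqn}
  \tau\longmapsto|O|\,\tau.
\end{equation}
For $Q=\langle g\rangle$ this is \eqref{Hecke-Eqn} at the pair $(1,g)$. In rank two the two rules differ, and the new rule can produce a pole of an order which no Hauptmodul has.

\subsection{Plan}
Section \ref{characters-Sec} constructs the characters we need. Section \ref{power-Sec} proves the product formula for power operations and applies it to the Leech lattice.

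In Section \ref{odd-Sec}, we show that $V$ is $p$-adically a permutation module for every $p$-subgroup $Q$ of $M_{24}$ with $p$ odd, and we count its fixed points in all degrees. For a suitable $Q\cong\ZZ/3\times\ZZ/3$, this gives a character $\chi\colon a(Q)\to\ZZ$ with
$$T_\chi=q^{-1}+108\,q+563\,q^2+2187\,q^3+7965\,q^4+\cdots.$$
We prove that $T_\chi$ is a modular function, but not a Hauptmodul for any Fuchsian group (Theorem \ref{three-Thm}).

In Section \ref{two-Sec}, we give a second counterexample, independent of the first. We find a Klein four-group $E\leq\MM$ and characters $\phi_t$ of $a(E)$, for $t\in\CC^\times$, such that $\phi_t(V_2)$ is a non-constant Laurent polynomial in $t$. The conjecture then fails for all but countably many $t$ (Theorem \ref{two-Thm}). Here $V$ may be replaced by any graded Monster-invariant lattice in $V^\natural$.

By restriction, the conjecture fails for every subgroup of $\MM$ containing $Q$ or $E$, including $\MM$ itself. Our results leave it open for cyclic groups. Two lemmas on Hauptmoduln are proved in the appendix.

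\subsection{Notation index}
\begin{list}{}{\setlength{\labelwidth}{2.6cm}\setlength{\labelsep}{0cm}\setlength{\leftmargin}{3.1cm}\setlength{\itemsep}{0cm}}
\item[$\fix_Q$\hfill] number of fixed basis vectors, Definition \ref{fix-Def},
\item[$\Fock$\hfill] Fock space of the Leech lattice, Definition \ref{Fock-Def},
\item[$\eta_Q$, $\theta_0$, $\theta_1$\hfill] eta product and theta series of $Q$, Definition \ref{eta-Def},
\item[$k$\hfill] an algebraic closure of $\FF_p$, for the prime $p$ at hand,
\item[$\Lambda$\hfill] the Leech lattice,
\item[$\OO$\hfill] the ring of Witt vectors of $k$,
\item[$\Omega^j$\hfill] the $j^{th}$ Heller shift of the trivial $kE$-module,
\item[$P_n$\hfill] the $n^{th}$ power operation, Definition \ref{power-Def}.
\end{list}

\section{Characters of integral representation rings}\label{characters-Sec}

\subsection{Counting fixed points}
\begin{Def}\label{fix-Def}
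Let $Q$ be a $p$-group. An $\OO Q$-module $M$ is a \emph{permutation module} if it has a finite $Q$-stable basis $X$. In this case we set
$$\fix_Q(M):=|X^Q|.$$
For a graded module whose homogeneous pieces are permutation modules, we set $\fix_Q(M;q):=\sum_n\fix_Q(M_n)q^n$.
\end{Def}

The modules $\OO[Q/H]$ are indecomposable, so $\fix_Q(M)$ is the multiplicity of the trivial module in a Krull--Schmidt decomposition of $M$. In particular it does not depend on $X$. It is additive and multiplicative in $M$.

\begin{Prop}\label{chi-Prop}
Let $Q=\langle g\rangle\times\langle h\rangle\cong\ZZ/3\times\ZZ/3$. There is a character $\chi\colon a(Q)\to\ZZ$ such that
$$\chi(M)=\fix_Q(M\otimes\OO)$$
whenever $M\otimes\OO$ is a permutation module.
\end{Prop}

\begin{proof}
We have $\hat H^*(\langle g\rangle,\ZZ_3)=\FF_3[u^{\pm1}]$ with $u$ of degree two. For a $\ZZ_3Q$-lattice $M$, put
$$H(M):=\hat H^*(\langle g\rangle,M)/(u-1)\cong\hat H^0(\langle g\rangle,M)\oplus\hat H^1(\langle g\rangle,M).$$
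The cup product $H(M)\otimes H(M')\to H(M\otimes M')$ is an isomorphism (compare \cite{BR}). Indeed, as a $\langle g\rangle$-module, $M$ is a sum of copies of $\ZZ_3$, of $\ZZ_3\langle g\rangle$, and of the augmentation ideal. The claim is clear for the first two and follows for the third by dimension shifting. By naturality, the cup product commutes with $h$.

Let $J_1,J_2,J_3$ be the Jordan blocks for $\FF_3\langle h\rangle$. Then $J_1$ is the unit, $J_2\otimes J_2=J_1\oplus J_3$, and $J_3\otimes J_i$ is a sum of copies of $J_3$. So the number of blocks of size less than three is additive and multiplicative. We let $\chi(M)$ be this number for the action of $h$ on $H(M\otimes\ZZ_3)$.

Tate cohomology and Jordan types are compatible with extending scalars to $\OO$ and $k$. If $M\otimes\OO=\OO[X]$, then $H(M\otimes\ZZ_3)\otimes k=k[X^g]$. The fixed points of $h$ on $X^g$ give blocks $J_1$, and the other orbits give blocks $J_3$. Hence $\chi(M)=|X^Q|$.
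\end{proof}

\subsection{The Klein four-group}
Let $p=2$ and $E\cong\ZZ/2\times\ZZ/2$. The indecomposable $kE$-modules of odd dimension are exactly the pairwise non-isomorphic modules $\Omega^j$, for $j\in\ZZ$ \cite[\S4.3]{Benson}. Here $\Omega^1$ is the augmentation ideal, and $\Omega^{-1}$ is the quotient of $kE$ by its socle. We have $(\Omega^j)^*\cong\Omega^{-j}$, and $\Omega^i\otimes\Omega^j$ is the sum of $\Omega^{i+j}$ and a free module.

\begin{Def}\label{phi-Def}
For a $\ZZ E$-lattice $M$, let $m_j(M)$ be the multiplicity of $\Omega^j$ as a direct summand of $M\otimes k$. For $t\in\CC^\times$, we set
$$\phi_t(M):=\sum_{j\in\ZZ}m_j(M)\,t^j.$$
\end{Def}

By a theorem of Benson and Carlson \cite{BC}, if an indecomposable $kE$-module has even dimension, then so does every summand of its tensor product with any module. Therefore $\phi_t$ is a character of $a(E)$.

\section{Power operations}\label{power-Sec}
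Throughout this section and the next, $p$ is an odd prime.

\subsection{The product over orbits}
\begin{Def}\label{power-Def}
Let $F$ be a non-negatively graded free $\OO$-module, of finite rank in each degree, with a degree preserving involution $\varepsilon$. The $n^{th}$ \emph{power operation} sends $F$ to
$$P_n(F):=F^{\otimes n},$$
with $\Sigma_n$ permuting the factors. We write $P_n(F)^+$ for the submodule fixed by $\varepsilon^{\otimes n}$. We let $f_+(q)$ and $f_-(q)$ be the graded traces of $1$ and $\varepsilon$ on $F$.
\end{Def}

\begin{Prop}\label{orbit-Prop}
Let $Q\leq\Sigma_n$ be a $p$-group. Then $P_n(F)$ and $P_n(F)^+$ are graded permutation modules for $Q$, and
\begin{align*}
  \fix_Q(P_n(F);q)&=\prod_Of_+(q^{|O|}),\\
  \fix_Q(P_n(F)^+;q)&=\frac12\prod_Of_+(q^{|O|})+\frac12\prod_Of_-(q^{|O|}),
\end{align*}
where $O$ runs over the orbits of $Q$ on $\{1,\dots,n\}$.
\end{Prop}

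\begin{proof}
Since $2$ is a unit in $\OO$, the module $F$ has a homogeneous basis $B$ of eigenvectors of $\varepsilon$. Then $B^n$ is a $Q$-stable basis of $P_n(F)$. The tuples whose eigenvalues have product $1$ form a $Q$-stable basis of $P_n(F)^+$.

A tuple is fixed by $Q$ if and only if it is constant on each orbit. So a fixed tuple is a choice of one element $b_O\in B$ for each orbit. Its degree is $\sum_O|O|\deg b_O$. As every $|O|$ is odd, its eigenvalue is the product of the eigenvalues of the $b_O$. The two products in the statement therefore count the fixed tuples without and with their eigenvalues, and both formulas follow.
\end{proof}

\subsection{The Fock space of the Leech lattice}
We use the standard coordinates $\Lambda\subset\frac1{\sqrt8}\ZZ^{24}$ of \cite{CS}, on which $M_{24}$ acts by permutations. The lattice contains the frame $\lambda_i=\sqrt8\,e_i$, for $1\leq i\leq24$.

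\begin{Def}\label{Fock-Def}
For $\alpha\in\Lambda$, define elements $s_n(\alpha)$ of degree $n$ in the Heisenberg Fock space over $\OO[1/p]$ by
$$S(\alpha,x)=\sum_{n\geq0}s_n(\alpha)x^n:=\exp\Big(\sum_{n\geq1}\frac{\alpha(-n)}nx^n\Big).$$
We let $\Fock$ be the $\OO$-algebra generated by all the $s_n(\alpha)$. We let $\Fock^+$ be the part fixed by the automorphism induced by $-1\in O(\Lambda)$.
\end{Def}

\begin{Prop}\label{Fock-Prop}
There are isomorphisms of graded $M_{24}$-modules
$$\Fock\cong P_{24}(F)\quad\text{and}\quad\Fock^+\cong P_{24}(F)^+,$$
where $F$ has $f_\pm(q)=\prod_{n\geq1}(1\mp q^n)^{-1}$.
\end{Prop}

\begin{proof}
Any $\alpha\in\Lambda$ is of the form $\sum c_i\lambda_i$ with $c_i\in\frac18\ZZ$, and then
$$S(\alpha,x)=\prod_iS(\lambda_i,x)^{c_i}.$$
The binomial coefficients $\binom{c_i}j$ lie in $\ZZ[1/2]\subset\OO$. So $\Fock$ is generated by the $s_n(\lambda_i)$ with $n\geq1$. These are algebraically independent, and $M_{24}$ permutes them through the index $i$. Hence $\Fock=F^{\otimes24}$, where $F$ is the polynomial ring on the $s_n(\lambda_1)$.

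The element $-1$ acts as $\varepsilon^{\otimes24}$, where $\varepsilon$ inverts $S(\lambda_1,x)$. After inverting $p$, the ring $F$ is polynomial on the $\lambda_1(-n)$, and $\varepsilon$ negates these generators. This gives $f_\pm$.
\end{proof}

\section{The Moonshine module at odd primes}\label{odd-Sec}

\subsection{The untwisted sector and triality}
Let $\hat\Lambda$ be the usual double cover of $\Lambda$, with group of isometric automorphisms $O(\hat\Lambda)=2^{24}.\Co_0$. Let $\iota\in O(\hat\Lambda)$ be the standard central lift of $-1$. The standard $\OO$-form of the lattice vertex algebra \cite{B86} is
$$V_\Lambda=\bigoplus_{\alpha\in\Lambda}\Fock\,e^\alpha,$$
where $e^\alpha$ has degree $(\alpha,\alpha)/2$. The group $O(\hat\Lambda)$ acts on $\Fock$ through $\Co_0$, and it acts on the $e^\alpha$ by signed permutations. We write $V_\Lambda^+$ for the part fixed by $\iota$.

We quote two facts.
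\begin{enumerate}
\item[(i)] Let $z\in\MM$ be an involution of class 2B, with centralizer $C=2^{1+24}.\Co_1$. Then $(V\otimes\OO)^z\cong V_\Lambda^+$, compatibly with the actions of $C/\langle z\rangle\cong O(\hat\Lambda)/\langle\iota\rangle$. Over $\CC$, this is the construction of \cite{FLM}. It is carried out over $\ZZ[1/2]$ in \cite{BR}, and Carnahan's form agrees with this construction at odd primes \cite[\S3]{Car19}.
\item[(ii)] Let $z',z''\in C$ be the two elements which act on $V_\Lambda^+$ by $e^\alpha\mapsto(-1)^{(\alpha,\lambda_1)}e^\alpha$. Then $A=\{1,z,z',z''\}$ is a four-group with normalizer
$$N=2^{2+11+22}.(M_{24}\times\Sigma_3)$$
in $\MM$. The factor $M_{24}$ centralizes $A$, and the factor $\Sigma_3$ permutes $z,z',z''$ faithfully \cite{Conway}, \cite{FLM}.
\end{enumerate}

Let $Q\leq M_{24}$ be a $p$-group. By the Schur--Zassenhaus theorem, it lifts to $O(\hat\Lambda)$, and its image in $C/\langle z\rangle$ lifts to $C$. We fix such lifts and from now on regard $Q$ as a subgroup of $\MM$.

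The group $M_{24}$ fixes $\lambda_1$ modulo $2\Lambda$, so $Q$ normalizes $A$. Since $Q$ has odd order and fixes $z$, it centralizes $A$. Let
$$V\otimes\OO=V^{(0)}\oplus V^{(1)}\oplus V^{(2)}\oplus V^{(3)}$$
be the decomposition into eigenspaces of $A$. We number them so that $A$ is trivial on $V^{(0)}$ and $z$ is trivial on $V^{(1)}$.

\begin{Lem}\label{triality-Lem}
The graded $\OO Q$-modules $V^{(1)}$, $V^{(2)}$ and $V^{(3)}$ are isomorphic.
\end{Lem}

\begin{proof}
Let $N'\leq N$ be the preimage of the factor $\Sigma_3$. The image of $Q$ in $N/O_2(N)$ lies in the factor $M_{24}$, so $[N',Q]\leq O_2(N)$. Hence each element of $N'$ conjugates $Q$ to another Sylow $p$-subgroup of $O_2(N)Q$.

Choose $\rho\in N'$ permuting $z,z',z''$ cyclically. By Sylow's theorem, we may multiply $\rho$ by an element of $O_2(N)$ so that it normalizes $Q$. Then $[\rho,Q]\leq Q\cap O_2(N)=1$. So $\rho$ commutes with $Q$, and it permutes the three non-trivial eigenspaces of $A$ cyclically.
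\end{proof}

\subsection{The fixed point series}
\begin{Def}\label{eta-Def}
For $Q$ as above, we set
$$\eta_Q(\tau):=\prod_O\eta(|O|\tau),$$
where $O$ runs over the orbits of $Q$ on the $24$ coordinates. For $i\in\{0,1\}$, we set
$$\theta_i(\tau):=\sum_{\substack{\alpha\in\Lambda^Q\\(\alpha,\lambda_1)\equiv i\bmod 2}}q^{(\alpha,\alpha)/2}.$$
\end{Def}

\begin{Thm}\label{formula-Thm}
Let $p$ be odd and let $Q\leq M_{24}$ be a $p$-group. Then $V\otimes\OO$ is a graded permutation module for $Q$, and the series $T_Q:=q^{-1}\fix_Q(V\otimes\OO;q)$ is given by
\begin{equation}\label{formula-Eqn}
  T_Q(\tau)=\frac{\theta_0(\tau)+3\,\theta_1(\tau)}{2\,\eta_Q(\tau)}+\frac{\eta_Q(\tau)}{2\,\eta_Q(2\tau)}.
\end{equation}
\end{Thm}

\begin{proof}
The orbit lengths add up to $24$, so $\eta_Q=q\prod_O\prod_{n\geq1}(1-q^{|O|n})$. By Propositions \ref{orbit-Prop} and \ref{Fock-Prop}, $\Fock$ and $\Fock^+$ are graded permutation modules, with
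\begin{equation}\label{Fock-Eqn}
  q^{-1}\fix_Q(\Fock;q)=\frac1{\eta_Q(\tau)},\qquad
  q^{-1}\fix_Q(\Fock^+;q)=\frac1{2\eta_Q(\tau)}+\frac{\eta_Q(\tau)}{2\eta_Q(2\tau)}.
\end{equation}

No element of odd order sends a non-zero vector to its negative. We may therefore choose a $Q$-stable set $X\subset\Lambda\setminus\{0\}$ which contains exactly one vector from each pair $\pm\alpha$. Split it as $X_0\sqcup X_1$ according to the parity of $(\alpha,\lambda_1)$.

Projection identifies the $\iota$-fixed part of $\Fock e^\alpha\oplus\Fock e^{-\alpha}$ with $\Fock e^\alpha$. The stabilizer of $\alpha$ in $Q$ acts on $e^\alpha$ by a sign character, and this character is trivial since $|Q|$ is odd. So, after changing the signs of some of the $e^\alpha$, the group $Q$ permutes them. By (i) and (ii), we obtain isomorphisms of graded $\OO Q$-modules
$$V^{(0)}\cong\Fock^+\oplus\big(\Fock\otimes\OO[X_0]\big),\qquad V^{(1)}\cong\Fock\otimes\OO[X_1].$$
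These are permutation modules, and by Lemma \ref{triality-Lem} so is
$$V\otimes\OO\cong V^{(0)}\oplus(V^{(1)})^{\oplus3}.$$

The fixed points of $Q$ on $X_0$ and $X_1$ have generating functions $(\theta_0-1)/2$ and $\theta_1/2$. Together with \eqref{Fock-Eqn}, this gives \eqref{formula-Eqn}.
\end{proof}

\begin{Cor}\label{level-Cor}
The series $T_Q$ is holomorphic on the upper half-plane and is a modular function for a subgroup of finite index in $\PSL_2(\ZZ)$. If it is a Hauptmodul, then
$$\ell(Q):=\frac{24}{\sum_O|O|^{-1}}$$
is an integer.
\end{Cor}

\begin{proof}
Let $r$ be the number of orbits. It is even, since the orbit lengths are odd and add up to $24$. The series $\theta_0$ and $\theta_0+\theta_1$ are theta series of even lattices of rank $r$. So they, $\eta_Q(\tau)$ and $\eta_Q(2\tau)$ are modular forms of weight $r/2$ for a common subgroup of finite index. The eta products have no zeros in the upper half-plane. This proves the first claim.

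Now let $\tau=iy$ with $y\to0^+$. Then
$$1\leq\theta_0+3\theta_1=O(y^{-r/2}),\qquad 0<\frac{\eta_Q(\tau)}{\eta_Q(2\tau)}\leq q^{-1}.$$
From $\eta(iy)=y^{-1/2}\eta(i/y)$ we get $y\log\eta(i|O|y)\to-\pi/(12|O|)$. Hence
$$y\log T_Q(iy)\longrightarrow\frac\pi{12}\sum_O\frac1{|O|}=\frac{2\pi}{\ell(Q)}.$$
The second claim follows from Lemma \ref{cusp-Lem}.
\end{proof}

\begin{Exa}
The elements of odd prime order in $M_{24}$ have cycle types $1^63^6$, $3^8$, $1^45^4$, $1^37^3$, $1^211^2$ and $1\cdot23$. For the groups they generate, $\ell(Q)$ equals $3$, $9$, $5$, $7$, $11$ and $23$. This is as it should be: for $Q=\langle g\rangle$, the number of fixed basis vectors is the trace of $g$, so $T_Q$ is the Hauptmodul \eqref{MT-Eqn}.
\end{Exa}

\subsection{A group of order nine}
The pointwise stabilizer of three coordinates in $M_{24}$ is $\PSL_3(4)$. It acts on the other $21$ coordinates as on the projective plane over $\FF_4$ \cite{CS}. Let $\omega$ generate $\FF_4^\times$. Let
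$$Q\cong\ZZ/3\times\ZZ/3$$
be the subgroup of $\PSL_3(4)$ generated by $\operatorname{diag}(1,\omega,\omega^2)$ and a cyclic permutation of the basis.

\begin{Thm}\label{three-Thm}
Let $\chi\colon a(Q)\to\ZZ$ be the character of Proposition \ref{chi-Prop}. Then $T_\chi$ is the modular function \eqref{formula-Eqn}, with
$$\eta_Q(\tau)=\eta(\tau)^3\,\eta(3\tau)^4\,\eta(9\tau).$$
It is not a Hauptmodul for any Fuchsian group. In particular, Conjecture \ref{CU-Conj} is false.
\end{Thm}

\begin{proof}
Every non-trivial element of $Q$ is represented by a matrix with eigenvalues $1,\omega,\omega^2$, so it fixes exactly three points of the plane. The two generating matrices have no common eigenvector, so $Q$ fixes no point. Thus each of the four subgroups of order three is the stabilizer of one orbit of length three. The remaining nine points form a free orbit. On the $24$ coordinates, the orbit lengths are therefore
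$$1,\ 1,\ 1,\ 3,\ 3,\ 3,\ 3,\ 9.$$

By Proposition \ref{chi-Prop} and Theorem \ref{formula-Thm}, we have $T_\chi=T_Q$. Finally,
$$\ell(Q)=\frac{24}{3+\frac43+\frac19}=\frac{27}5$$
is not an integer, and Corollary \ref{level-Cor} applies.
\end{proof}

\begin{Exa}
The proof needs no coefficients, but we record the first few. The Golay words fixed by $Q$ are the empty word, the full word, six octads, their complements, and two dodecads. Enumerating the fixed vectors of $\Lambda$ over these words gives
\begin{align*}
  \theta_0&=1+60q^2+112q^3+246q^4+696q^5+\cdots,\\
  \theta_1&=48q^2+128q^3+240q^4+816q^5+\cdots,
\end{align*}
and hence
$$T_\chi=q^{-1}+108\,q+563\,q^2+2187\,q^3+7965\,q^4+\cdots.$$
Note that $7965=2187+\binom{108}2$. So the first replication identity holds, with $T_\chi$ as its own second replicate, although $T_\chi$ is not a Hauptmodul.
\end{Exa}

\subsubsection{Comparison to the work of Borcherds and Ryba and of Ganter}
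For $Q$ of prime order, Theorem \ref{formula-Thm} is contained in the Tate cohomology computations of \cite{BR}. The use of a permutation basis, and of a four-group to avoid the twisted sector, goes back to that paper. What is new here is the passage to non-cyclic $Q$.

The product formula of \cite{Ganter} shows what changes in this passage. Evaluate the stringy power operation at a pair of generators of our group $Q$. The four orbits of length three have four different stabilizers, and they contribute the substitutions
$$3\tau,\qquad\frac\tau3,\qquad\frac{\tau+1}3,\qquad\frac{\tau+2}3$$
which make up the third Hecke operator. The character $\chi$ sees only the lengths of the orbits, and it takes the first substitution four times. These four orbits account for the term $4/3$ in the computation of $\ell(Q)$.

\section{The Moonshine module at the prime two}\label{two-Sec}
In this section $p=2$. We do not use Fact (i), or any other property of $V$ beyond its invariance under $\MM$. Instead of the whole Fock space, we use one piece of the symmetric square of $\Lambda$. Detecting infinitely many tensor summands by restriction to a Klein four-group is a standard device; see \cite{Craven}.

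\subsection{Turyn's construction}
We use the description of $\Lambda$ in terms of three copies of $E_8$, due to Turyn and to Lepowsky and Meurman \cite{LM}, with an additional symmetry of order $15$.

Let $L$ be the root lattice $E_8$, and let $c$ be the square of a Coxeter element. The eigenvalues of $c$ are the primitive $15^{th}$ roots of unity. Fix one of them, $\zeta\in\OO$, and use the same letter for its image in $k$. Over $\ZZ_2$, we have
$$L\otimes\ZZ_2=L'\oplus L'',$$
where $c$ has the eigenvalues $\zeta,\zeta^2,\zeta^4,\zeta^8$ on $L'$ and their inverses on $L''$. No two eigenvalues on the same summand are inverse to each other. Hence $L'$ and $L''$ are totally isotropic and dual to each other.

Let $L_1$ and $L_2$ be the sublattices of $L$ containing $2L$ which reduce modulo two to $L'$ and $L''$. Then $L_1\cap L_2=2L$, and all norms in $L_1$ are divisible by four. Set
$$\Lambda':=\{(x_1,x_2,x_3)\in L^3\mid x_i-x_j\in L_1\text{ for all }i,j,\ \ x_1+x_2+x_3\in L_2\},$$
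with norm $\frac12\sum_i(x_i,x_i)$. The element $c$ acts diagonally on $\Lambda'$. It commutes with the four-group $E$ of sign changes of an even number of the $x_i$.

\begin{Prop}\label{Turyn-Prop}
The lattice $\Lambda'$ is isomorphic to $\Lambda$. As a $kE$-module, the $\zeta^i$-eigenspace of $c$ on $\Lambda'\otimes k$ is $\Omega^1$ for $i\in\{1,2,4,8\}$ and $\Omega^{-1}$ for $i\in\{7,11,13,14\}$.
\end{Prop}

\begin{proof}
Let $D\subset\ZZ_2^3$ consist of the triples with even sum, and let $D'$ consist of the triples whose entries are congruent modulo two. By the definition of $\Lambda'$,
$$\Lambda'\otimes\ZZ_2=(L'\otimes D)\oplus(L''\otimes D').$$
Half the standard inner product is a perfect pairing of $D$ with $D'$. So $\Lambda'\otimes\ZZ_2$ is a sum of two dual, totally isotropic summands. At odd primes, $\Lambda'$ is a rescaling of $L^3$ by a unit. Thus $\Lambda'$ is even and unimodular.

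Let $x\in\Lambda'$ be non-zero. If $x_1\notin L_1$, then all three $x_i$ are non-zero, and $x$ has norm at least three. Otherwise all $x_i$ lie in $L_1$, and their sum lies in $2L$. Then either two of them are non-zero, each of norm at least four, or a single one is non-zero and lies in $2L$. In both cases $x$ has norm at least four. So $\Lambda'$ has no roots, and it is the Leech lattice \cite[Ch.~12]{CS}.

The lattice $D'$ has rank three and is spanned by the $E$-orbit of $(1,1,1)$, whose four members add up to zero. So it is the quotient of $\ZZ_2E$ by the norm element, and $D'\otimes k\cong\Omega^{-1}$. By duality, $D\otimes k\cong\Omega^1$.
\end{proof}

We identify $\Lambda'$ with $\Lambda$. The element $c^5$ has order three and no non-zero fixed vectors, so its centralizer in $\Co_0$ is $6.\Suz$ \cite{Atlas}. This group contains $E\times\langle b\rangle$, where $b:=c^3$ has order five. The subgroup $E\times\langle b\rangle$ meets the center of $6.\Suz$ trivially.

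Let $W$ be the $\zeta^5$-eigenspace of $c^5$ on $\Lambda\otimes k$. It has dimension $12$, and $W\otimes W^*$ is a representation of $\Suz$. It is the part of the symmetric square of $\Lambda\otimes k$ which is fixed by $c^5$.

\begin{Cor}\label{square-Cor}
Let $\xi\in k$ be a primitive fifth root of unity. As a $kE$-module, the $\xi$-eigenspace of $b$ on $W\otimes W^*$ has a direct summand $\Omega^2\oplus\Omega^{-2}$.
\end{Cor}

\begin{proof}
The module $W$ is the sum of the $\zeta^i$-eigenspaces of $c$ with $i\equiv1\bmod3$. By Proposition \ref{Turyn-Prop}, these are $\Omega^1$ for $i=1,4$ and $\Omega^{-1}$ for $j=7,13$. Each such pair $(i,j)$ gives a summand $\Omega^2$ of $W\otimes W^*$ on which $b$ acts by $\zeta^{3(i-j)}$. It also gives a summand $\Omega^{-2}$ with the inverse eigenvalue. The four differences $i-j$ run through the non-zero classes modulo five.
\end{proof}

\subsection{The Griess module}
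We quote three more facts.
\begin{enumerate}
\item[(iii)] The centralizer in $\MM$ of an element of class 3B is $\Pi.2\Suz$, with $\Pi=3^{1+12}$. The subspace of $V_2^\natural$ fixed by $\Pi$ has dimension $144$, and $2\Suz$ acts on it through the representation $1+143$ of $\Suz$ \cite{Atlas}, \cite{LPWW}.
\item[(iv)] The product of a $12$-dimensional character of $6.\Suz$ with its conjugate is the same character $1+143$ \cite{Atlas}.
\item[(v)] Every non-trivial irreducible representation of $\Suz$ in characteristic two has dimension at least $110$ \cite{Jansen}.
\end{enumerate}

The group $E\times\langle b\rangle$ maps injectively to $2\Suz$. Its order is prime to three, so it lifts to $\Pi.2\Suz$. In this way we regard it as a subgroup of $\MM$.

\begin{Prop}\label{Griess-Prop}
Let $U$ be any $\MM$-invariant lattice in $V_2^\natural$ with $U\otimes\CC=V_2^\natural$. Then $m_2(U)\geq4$ and $m_{-2}(U)\geq4$.
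\end{Prop}

\begin{proof}
Since $|\Pi|$ is odd, $U^\Pi\otimes k$ is a direct summand of $U\otimes k$ as a module for $E\times\langle b\rangle$. By (iii) and (iv), the $\Suz$-modules $U^\Pi\otimes k$ and $W\otimes W^*$ have the same Brauer character. Hence they have the same composition factors.

Not all of these factors are trivial, since $b$ acts non-trivially. By (v), exactly one of them is non-trivial, because $2\cdot110>144$. Call it $Y$.

Let $\xi$ be a primitive fifth root of unity. Taking the $\xi$-eigenspace of $b$ is an exact functor $(-)_\xi$ from $k\Suz$-modules to $kE$-modules, and it kills the trivial module. Therefore
$$(U^\Pi\otimes k)_\xi\cong Y_\xi\cong(W\otimes W^*)_\xi$$
as $kE$-modules. Now apply Corollary \ref{square-Cor} to each of the four values of $\xi$.
\end{proof}

\begin{Thm}\label{two-Thm}
Let $\phi_t$ be the character of $a(E)$ from Definition \ref{phi-Def}.
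\begin{enumerate}
\item[(a)] For real $t\geq300$, the series $T_{\phi_t}$ is not a Hauptmodul for any Fuchsian group.
\item[(b)] The set of $t\in\CC^\times$ for which $T_{\phi_t}$ is a Hauptmodul of finite level is countable.
\end{enumerate}
Both statements hold with $V$ replaced by any graded $\MM$-invariant integral form of $V^\natural$.
\end{Thm}

\begin{proof}
The coefficient of $q$ in $T_{\phi_t}$ is $\phi_t(V_2)$. This is a Laurent polynomial in $t$ with non-negative coefficients. By Proposition \ref{Griess-Prop}, its coefficient of $t^2$ is at least four.

For $t\geq300$ we get $\phi_t(V_2)\geq360000>e^{4\pi}$, so (a) follows from Lemma \ref{bound-Lem}(a). Being non-constant, the Laurent polynomial takes each value only finitely often. So (b) follows from Lemma \ref{bound-Lem}(b).
\end{proof}

\begin{Rem}
Two natural restrictions on $\phi$ do not save the conjecture. The first is to ask that $\phi$ be integer valued, and the second is to ask that $|\phi(M)|\leq\rk M$ for all lattices $M$. The character $\chi$ of Theorem \ref{three-Thm} satisfies both, and the $\phi_t$ with $|t|=1$ satisfy the second.

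We do not know whether $T_\phi$ is always a modular function when $G$ has odd order. Corollary \ref{level-Cor} gives some evidence for this weaker statement.
\end{Rem}

\appendix
\section{Hauptmoduln}
Let $f=q^{-1}+a_1q+a_2q^2+\cdots$ be holomorphic on the upper half-plane $\mathbb H$. We call $f$ a \emph{Hauptmodul} for a Fuchsian group $\Gamma\leq\PSL_2(\mathbb R)$ of finite covolume if it identifies the compactified quotient of $\mathbb H$ by $\Gamma$ with the Riemann sphere. It has \emph{finite level} if $\Gamma$ contains a principal congruence subgroup.

A Hauptmodul separates the orbits of the countable group $\Gamma$. So an element of $\PSL_2(\mathbb R)$ which preserves $f$ agrees with some element of $\Gamma$ at uncountably many points, and hence lies in $\Gamma$. Thus $\Gamma$ is the full invariance group of $f$. In particular, the stabilizer of $\infty$ in $\Gamma$ is generated by $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

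\begin{Lem}\label{cusp-Lem}
Let $f$ be a Hauptmodul which is invariant under a subgroup of finite index in $\PSL_2(\ZZ)$. Assume that
$$\lim_{y\to0^+}y\log|f(iy)|=\frac{2\pi}\ell$$
for a positive rational number $\ell$. Then $\ell$ is an integer.
\end{Lem}

\begin{proof}
The group $\Gamma$ contains the given subgroup, and the index is finite because $\Gamma$ is discrete. So $0$ is a cusp of $\Gamma$, and $f$ has a pole there. Since $f$ has only one pole on the compactified quotient, there is an element
$$\gamma=\begin{pmatrix}a&-1/c\\c&0\end{pmatrix}\in\Gamma$$
sending $0$ to $\infty$. Then
$$f(iy)=f\Big(\frac ac+\frac i{c^2y}\Big),$$
which shows that $c^2=\ell$. Hence $\Gamma$ contains
$$T\gamma^{-1}T\gamma=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\ell&1\end{pmatrix},$$
a matrix of trace $2-\ell$. Some positive power of this matrix lies in $\operatorname{SL}_2(\ZZ)$. So its eigenvalues are algebraic integers, and the rational number $2-\ell$ is an integer.
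\end{proof}

\begin{Lem}\label{bound-Lem}
\begin{enumerate}
\item[(a)] Every Hauptmodul satisfies $|a_1|\leq e^{4\pi}$.
\item[(b)] There are only countably many Hauptmoduln of finite level.
\end{enumerate}
\end{Lem}

\begin{proof}
By Shimizu's lemma, the lower left entry of an element of $\Gamma$ is either zero or of absolute value at least one. So two points with imaginary part greater than one are $\Gamma$-equivalent only if they differ by an integer. Hence $f$, as a function of $q$, is injective for $0<|q|<r:=e^{-2\pi}$. The area theorem, applied to $rf(rq)$, gives $r^2|a_1|\leq1$. This proves (a).

A Fuchsian group containing a congruence subgroup is finitely generated and commensurable with $\PSL_2(\ZZ)$. So it lies in the countable group $\operatorname{PGL}_2^+(\mathbb Q)$, and there are only countably many such groups. Each of them has at most one Hauptmodul of the form $q^{-1}+O(q)$. This proves (b).
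\end{proof}

\end{document}
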